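\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\AD}{AD}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Inv}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\labs}{\ell_{\mathrm{abs}}}

\title[Levi complexity in partial flag varieties]{Levi complexity of Schubert and Richardson varieties in partial flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We compute the complexity of a standard Levi subgroup on every projected Richardson variety on which it acts, in every partial flag variety of every Lie type. This includes Schubert, Richardson and positroid varieties. The answer is the torus complexity of an explicit Richardson variety in the full flag variety. In fact only the Borel subgroup of the Levi subgroup needs to act, so for Schubert varieties the formula has no hypothesis. It unifies and extends two formulas of Gao and Hodges, and it gives a type-uniform classification of the Levi-spherical varieties in these families. The proof exhibits a Kazhdan--Lusztig variety whose torus orbits parameterize the Levi-Borel orbits in a dense open set. The same proof applies to the intersection of any two Borel subgroups, and yields the complexity of any product of two Schubert varieties.
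\end{abstract}
\maketitle

\section{Introduction}

\subsection{Complexity in flag varieties}
Throughout, $G$ is a connected reductive group over $\mathbb{C}$ with opposite Borel subgroups $B,B^-$ and maximal torus $T=B\cap B^-$. We write $U,U^-$ for the unipotent radicals of $B,B^-$, and $W$, $\Phi$, $\Delta$ for the Weyl group, the roots and the simple roots. A subset $I\subseteq\Delta$ determines a parabolic subgroup $P_I\supseteq B$, its Levi subgroup $L_I\supseteq T$, and the \emph{Levi-Borel subgroup} $B_{L_I}=B\cap L_I$. The Weyl group of $L_I$ is $W_I$, with longest element $w_0(I)$. The minimal representatives of $W/W_I$ and of $W_I\backslash W$ form the sets $W^I$ and ${}^IW$.

The Schubert variety $X_w$ and the opposite Schubert variety $X^u$ are the closures in $G/B$ of the cells $X_w^\circ=BwB/B$ and $X^u_\circ=B^-uB/B$. For $u\le w$ in the Bruhat order, they meet in the \emph{Richardson variety} $\R_{u,w}=X^u\cap X_w$. Let $\pi_J:G/B\to G/P_J$ be the projection. The \emph{projected Richardson varieties} in $G/P_J$ are
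\[
\Pi^J_{u,w}=\pi_J(\R_{u,w}),\qquad w\in W^J,\quad u\le w.
\]
They are normal, and the image of any Richardson variety is one of them \cite{KLS14}. Among them are the Schubert varieties $X^J_w=\Pi^J_{\id,w}$, the Richardson varieties of $G/P_J$, and the positroid varieties in Grassmannians. All actions below are by left translation.

\begin{definition}
Let a connected solvable group $H$ act on an irreducible variety $X$. The \emph{complexity} $c_H(X)$ is the smallest codimension of an $H$-orbit. The \emph{rank} of $X$ is the rank of the group of characters of $H$ that occur as weights of eigenvectors in $\mathbb{C}(X)$. For a connected reductive group $L$, the complexity $c_L(X)$ and the rank are those of a Borel subgroup of $L$. A normal $L$-variety of complexity $0$ is \emph{$L$-spherical}.
\end{definition}

Gao and Hodges \cite{GH24} proved two type-uniform complexity formulas in $G/B$. Let $\AD(u,w)$ be the real span of the roots $\gamma$ for which some pair $v,s_\gamma v$ lies in the Bruhat interval $[u,w]$, and put $\ad(u,w)=\dim\AD(u,w)$. Their first formula, which is also implicit in \cite{TW15}, is
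\begin{equation}\label{eq:GHtorus}
c_T(\R_{u,w})=\ell(w)-\ell(u)-\ad(u,w).
\end{equation}
For the second, write $w={}_Iw\,{}^Iw$ with ${}_Iw\in W_I$ and ${}^Iw\in{}^IW$, and let $\supp(v)$ be the number of distinct letters in a reduced word of $v$. If $I$ is contained in the left descent set $\mathcal{D}_L(w)$, then
\begin{equation}\label{eq:GHlevi}
c_{L_I}(X_w)=\ell({}^Iw)-\supp({}^Iw).
\end{equation}
These are \cite[Theorems 1.2 and 1.6]{GH24}. Formula \eqref{eq:GHlevi} refines the classification of Levi-spherical Schubert varieties in $G/B$, which was conjectured by Hodges and Yong \cite{HY22} and proved by Gao, Hodges and Yong \cite{GHY23,GHY24} and by Can and Saha \cite{CS23}.

Less is known in $G/P_J$. There $L_I$ acts on $X^J_w$ whenever $I\subseteq\mathcal{D}_L(ww_0(J))$, but \eqref{eq:GHlevi} transfers only under the stronger condition $I\subseteq\mathcal{D}_L(w)$ \cite[Theorem 4.11]{GH24}. Without that condition it can fail, already for the Grassmannian of planes in $\mathbb{C}^4$ (Example~\ref{ex:Gr}). Hodges and Lakshmibai \cite{HL18} classified the Levi-spherical Schubert varieties in Grassmannians. Recently Min \cite{Mi26} did so in all partial flag varieties of $GL_n$, using crystals of Demazure modules and a list of $23$ forbidden patterns. These two results concern complexity $0$ in type $A$.

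\subsection{Levi complexity in partial flag varieties}
Our main result settles the problem in all types, for all values of the complexity, and for all projected Richardson varieties.

\begin{theorem}\label{thm:main}
Let $I,J\subseteq\Delta$, $w\in W^J$ and $u\le w$. The group $B_{L_I}$ acts on $\Pi^J_{u,w}$ if and only if $u\in{}^IW$. In that case, let $m$ be the maximum of $[u,w]\cap W_Iu$. Then
\[
c_{B_{L_I}}(\Pi^J_{u,w})=c_T(\R_{m,w})=\ell(w)-\ell(m)-\ad(m,w),
\]
and the rank of $\Pi^J_{u,w}$ is $\ad(m,w)$. In particular, this formula gives $c_{L_I}(\Pi^J_{u,w})$ whenever $L_I$ acts.
\end{theorem}

The maximum $m$ is known to exist \cite{vdH74,BFL99,OR22}. Theorem~\ref{thm:main} reduces to \eqref{eq:GHtorus} when $I=J=\emptyset$, and to \eqref{eq:GHlevi} when $J=\emptyset$, $u=\id$ and $I\subseteq\mathcal{D}_L(w)$. For $u=\id$ it has no hypothesis. So it also gives the exact minimal codimension of a Levi-Borel orbit in an arbitrary Schubert cell, for which \cite[Proposition 4.9]{GH24} gives a lower bound. Both $m$ and $\AD(m,w)$ can be read from a reduced word of $w$ (Proposition~\ref{prop:word}).

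Let $\labs(v)$ be the least number of reflections with product $v$. It equals the codimension of the fixed space of $v$. For $v\in S_n$ it is $n$ minus the number of cycles of $v$.

\begin{corollary}\label{cor:spherical}
Suppose that $L_I$ acts on $\Pi^J_{u,w}$, and let $m$ be the maximum of $[u,w]\cap W_Iu$. Then $\Pi^J_{u,w}$ is $L_I$-spherical if and only if
\[
\ell(w)-\ell(m)=\labs(wm^{-1}).
\]
\end{corollary}

For $u=\id$, this answers in every Lie type the classification question that is posed in \cite{Mi26} and solved there in type $A$.

\subsection{Levi-Borel orbits and intersections of Borel subgroups}
Theorem~\ref{thm:main} follows from a description of the orbits in a dense open set, valid for a larger family of groups. For $y\in W$ put
\[
U_y=U\cap yU^-y^{-1},\qquad B_y=B\cap yB^-y^{-1}=T\ltimes U_y .
\]
The intersection of any two Borel subgroups is conjugate to some $B_y$, and $B_{L_I}=B_{w_0(I)}$. The interval $[u,w]$ has a unique element $m$ such that $y^{-1}m\le y^{-1}v$ for all $v\in[u,w]$ (Lemma~\ref{lem:minimal}). We call it the \emph{$y$-minimal element} of $[u,w]$.

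\begin{theorem}\label{thm:slice}
Suppose that $U_y$ acts on $\R_{u,w}$, as it always does when $u=\id$. Let $m$ be the $y$-minimal element of $[u,w]$, and put
\[
N=U_y\cap U_m,\qquad \Sigma=X_w\cap X^m_\circ,\qquad \Omega=\R_{u,w}\cap mU^-B/B .
\]
\begin{enumerate}
\item The set $\Omega$ is dense, open and $B_y$-stable in $\R_{u,w}$. The action map $N\times\Sigma\to\Omega$ is an isomorphism, and the $U_y$-orbits in $\Omega$ are the sets $Nx$ for $x\in\Sigma$.
\item The map $\Theta\mapsto N\Theta$ is a bijection from the $T$-orbits in $\Sigma$ to the $B_y$-orbits in $\Omega$. It preserves codimensions and inclusions of orbit closures.
\item If $w\in W^J$, then $B_y$ acts on $\Pi^J_{u,w}$ with complexity $c_T(\R_{m,w})=\ell(w)-\ell(m)-\ad(m,w)$ and rank $\ad(m,w)$.
\end{enumerate}
\end{theorem}

The closest earlier statement is \cite[Theorem 1.5]{GH24}, which uses the cell $X_w^\circ$ as the open set. It says that the map
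\[
\mathfrak{O}:\{T\text{-orbits in }X^\circ_{{}^Iw}\}\longrightarrow\{B_{L_I}\text{-orbits in }X_w^\circ\},\qquad Tx\longmapsto B_{L_I}\,{}_Iw\,x,
\]
is always surjective, and is a codimension preserving bijection if $I\subseteq\mathcal{D}_L(w)$. Our method gives the exact range of that bijection.

\begin{theorem}\label{thm:BP}
The map $\mathfrak{O}$ is a bijection if and only if ${}_Iw$ is the maximum of $[\id,w]\cap W_I$. When this holds, $\mathfrak{O}$ preserves codimensions.
\end{theorem}

The condition says that $w={}_Iw\,{}^Iw$ is a left Billey--Postnikov decomposition \cite{BP05,RS16}.

Allowing arbitrary $y$ also lets us treat diagonal actions. Write $*$ for the Demazure product on $W$.

\begin{corollary}\label{cor:product}
Let $v\in W^I$, $w\in W^J$ and $z=v^{-1}*w$. For the diagonal action of $B$,
\[
c_B(X^I_v\times X^J_w)=\ell(v)+\ell(w)-\ell(z)-\ad(vz,w).
\]
There is a dense $B$-orbit if and only if $\ell(v)+\ell(w)-\ell(z)=\labs(v^{-1}wz^{-1})$.
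\end{corollary}

Taking $v$ and $w$ to be the longest elements of $W^I$ and $W^J$ gives a closed formula for $c_G(G/P_I\times G/P_J)$. Panyushev \cite{Pa93} reduced this number to the complexity of a linear representation, and the pairs of complexity $0$ and $1$ have been listed type by type \cite{Li94,MWZ99,St03,Po12}.

The starting point of our proof is that $B_{L_I}$ still acts on $X_w$ when $L_I$ acts only on $X^J_w$, so we may work in $G/B$. The main step, Proposition~\ref{prop:orbitdim}, shows that the largest dimension of a $U_y$-orbit is attained at the $T$-fixed point $mB$. Several tools are borrowed. Removing one right descent at a time is the method of Deodhar \cite{De85} and Curtis \cite{Cu88}, and letting a stabilizer act on a projective line follows Knop \cite{Kn95}. The product decomposition of a chart is due to Kazhdan and Lusztig \cite{KL79}. The idea of a $T$-stable slice for Levi-Borel orbits comes from \cite{GHY24,GH24}. We do not classify the orbits outside $\Omega$, and Example~\ref{ex:D4} shows that they can behave differently.

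Section~\ref{sec:prelim} collects the background. Section~\ref{sec:unipotent} studies $U_y$-orbits and proves Theorem~\ref{thm:slice}. Section~\ref{sec:levi} derives the other results and ends with examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Combinatorics of the Weyl group}
We refer to \cite{BB05} for the Bruhat order. The left inversion set of $v\in W$ is $\Inv(v)=\Phi^+\cap v(\Phi^-)$. The length $\ell(y^{-1}v)$ is the size of the symmetric difference of $\Inv(y)$ and $\Inv(v)$, so
\begin{equation}\label{eq:symdiff}
\ell(y^{-1}v)=\ell(y)+\ell(v)-2\,|\Inv(y)\cap\Inv(v)|.
\end{equation}
If $u\le w$ and $s$ is a simple reflection with $ws<w$, then $\min\{u,us\}\le ws$ by the lifting property. The map $v\mapsto{}^Iv$ preserves the Bruhat order. For $u\in{}^IW$, the map $a\mapsto au$ is a poset isomorphism from $W_I$ to $W_Iu$. The Demazure product is computed letter by letter along a reduced word of its second factor, by the rule $v*s=\max\{v,vs\}$.

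\begin{lemma}[{\cite[Lemmas 2 and 3]{Ca72}}]\label{lem:Carter}
Roots $\gamma_1,\ldots,\gamma_n$ are linearly independent if and only if $\labs(s_{\gamma_1}\cdots s_{\gamma_n})=n$.
\end{lemma}

\begin{proposition}[{\cite[Corollary 3.4, Propositions 3.8 and 3.10]{GH24}}]\label{prop:AD}
Let $u\le w$.
\begin{enumerate}
\item The largest dimension of a $T$-orbit in $\R_{u,w}$ is $\ad(u,w)$.
\item Let $\alpha\in\Delta$ and $s=s_\alpha$, with $ws<w$. If $us<u$, then $\AD(u,w)=\AD(us,ws)$. If $us>u$, then $\AD(u,w)=\AD(u,ws)+\mathbb{R}\,u(\alpha)$.
\item For any saturated chain from $u$ to $w$, the roots $\gamma$ labelling its covers $v\lessdot s_\gamma v$ span $\AD(u,w)$.
\end{enumerate}
\end{proposition}

\subsection{Root subgroups and charts}
A closed $T$-stable subgroup of a $W$-conjugate of $U$ is, as a variety, the product in any order of the root subgroups $U_\gamma$ that it contains \cite[\S 14.4]{Bo91}. The roots of $U_y$ are those in $\Inv(y)$. It follows that
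\begin{equation}\label{eq:fixedorbit}
\dim U_y\,vB/B=\dim(U_y\cap U_v)=|\Inv(y)\cap\Inv(v)|.
\end{equation}
The group $vU^-v^{-1}$ contains $U_v$ and acts simply transitively on the open chart $O_v=vU^-B/B$. The action map
\begin{equation}\label{eq:chart}
U_v\times X^v_\circ\longrightarrow O_v
\end{equation}
is an isomorphism \cite[Lemma A.4]{KL79}.

We use three general facts. Orbits of a unipotent group in an affine variety are closed \cite[Proposition 4.10]{Bo91}. For an action on an irreducible variety, the largest orbit dimension is attained on a dense open set; thus complexity and rank may be computed on any dense stable open subset. For a torus action, the rank equals the largest orbit dimension.

\subsection{Richardson varieties and their projections}
For $u\le w$, the variety $\R_{u,w}$ is irreducible of dimension $\ell(w)-\ell(u)$, and $X^u_\circ\cap X_w^\circ$ is dense and open in it \cite{De85,Ri92}. Its $T$-fixed points are the $vB$ with $v\in[u,w]$.

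Fix $\alpha\in\Delta$ and put $s=s_\alpha$. The fibers of $G/B\to G/P_{\{\alpha\}}$ are projective lines, permuted by $G$, which we call \emph{$s$-lines}. For $v<vs$, the Bruhat decomposition gives the following.
\begin{itemize}
\item[(L1)] The set $X^\circ_v\cup X^\circ_{vs}$ is a union of $s$-lines, and each of them meets $X^\circ_v$ in exactly one point.
\item[(L2)] The set $X_\circ^v\cup X_\circ^{vs}$ is a union of $s$-lines, and each of them meets $X_\circ^{vs}$ in exactly one point. The closure $X^v$ is also a union of $s$-lines.
\end{itemize}

\begin{lemma}\label{lem:projection}
Let $w\in W^J$ and $u\le w$, and let $H\subseteq B$ be a closed subgroup. Then $H$ acts on $\Pi^J_{u,w}$ if and only if it acts on $\R_{u,w}$. In that case the two varieties have $H$-equivariantly isomorphic dense open subsets.
\end{lemma}
\begin{proof}
Since $w\in W^J$, the map $\pi_J$ restricts to a $B$-equivariant isomorphism from $X_w^\circ$ to $BwP_J/P_J$. No other cell of $X_w$ maps into $BwP_J/P_J$. Hence $\pi_J$ identifies $\R_{u,w}\cap X_w^\circ$ with $\Pi^J_{u,w}\cap BwP_J/P_J$. These sets are dense and open in $\R_{u,w}$ and $\Pi^J_{u,w}$. Each is cut out by a $B$-orbit, so it is $H$-stable exactly when its closure is.
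\end{proof}

\section{Unipotent orbits in Richardson varieties}\label{sec:unipotent}
We fix $y\in W$ for the whole section.

\subsection{The $y$-minimal element}
The orbits of $yB^-y^{-1}$ in $G/B$ are the cells
\[
C_v=yB^-y^{-1}vB/B=y\,X_\circ^{y^{-1}v},\qquad v\in W.
\]
Each of them is $B_y$-stable. The combinatorial part of the next lemma is the known fact that Bruhat intervals are Coxeter matroids \cite{TW15,CDM21}. We include the usual geometric argument because we need the last assertion.

\begin{lemma}\label{lem:minimal}
For $u\le w$, there is a unique $m\in[u,w]$ with $y^{-1}m\le y^{-1}v$ for all $v\in[u,w]$. The set $C_m\cap\R_{u,w}$ is dense and open in $\R_{u,w}$.
\end{lemma}
\begin{proof}
Since $\R_{u,w}$ is irreducible, some cell $C_m$ meets it in a dense open set. A one-parameter subgroup of $T$ contracts $C_m$ to $mB$, so $m\in[u,w]$. Every $T$-fixed point $vB$ of $\R_{u,w}$ lies in $\overline{C_m}=yX^{y^{-1}m}$, and therefore $y^{-1}m\le y^{-1}v$. This property determines $m$.
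\end{proof}

\subsection{The largest dimension of an orbit}
When $U_y$ acts on $\R_{u,w}$, let $g(u,w)$ be the largest dimension of a $U_y$-orbit in $\R_{u,w}$. We first see how $g$ and $m$ change when a right descent is removed.

\begin{lemma}\label{lem:step}
Suppose that $U_y$ acts on $\R_{u,w}$. Let $\alpha\in\Delta$ and $s=s_\alpha$, with $ws<w$. Put $w'=ws$ and $u'=\min\{u,us\}$. Then $U_y$ acts on $\R_{u',w'}$. Let $m$ and $m'$ be the $y$-minimal elements of $[u,w]$ and $[u',w']$, and put $g=g(u,w)$ and $g'=g(u',w')$.
\begin{itemize}
\item[(A)] If $us<u$, then $m\in\{m',m's\}$ and $g=g'$.
\item[(B)] If $us>u$ and $y^{-1}m's<y^{-1}m'$, then $m=m's$ and $g\le g'+1$.
\item[(C)] If $us>u$ and $y^{-1}m's>y^{-1}m'$, then $m=m'$ and $g=g'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p:X_w^\circ\to X_{w'}^\circ$ be the $B$-equivariant morphism $bwB\mapsto bw'B$. By (L1), the fiber of $p$ over a point $x'$ is the $s$-line through $x'$ with $x'$ removed. Put
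\[
Z=X^u\cap X_w^\circ,\qquad Z'=X^{u'}\cap X_{w'}^\circ .
\]
These are dense open subsets of $\R_{u,w}$ and $\R_{u',w'}$, and $Z$ is $U_y$-stable. The variety $X^{u'}$ contains $X^u$ and is a union of $s$-lines, so $p(Z)\subseteq Z'$.

If $us>u$, then $u=u'$ and $Z=p^{-1}(Z')$. If $us<u$, take $x'\in X^{u'}_\circ\cap X_{w'}^\circ$. By (L2), its $s$-line contains a point $x\in X^u_\circ$. Since $x\ne x'$, we have $x\in Z$ and $p(x)=x'$. In both cases $p(Z)$ is a dense $U_y$-stable subset of $\R_{u',w'}$, so $U_y$ acts on $\R_{u',w'}$.

Choose a general point $x\in Z$, put $x'=p(x)$, and let $\Lambda$ be the $s$-line through $x$ and $x'$. Since $p:Z\to Z'$ is dominant, we may assume that
\[
x\in C_m,\qquad x'\in C_{m'},\qquad \dim U_yx=g,\qquad \dim U_yx'=g'.
\]
Translating (L2) by $y$ shows that $\Lambda\subseteq C_{m'}\cup C_{m's}$. In particular $m\in\{m',m's\}$. Let $K$ be the stabilizer of $x'$ in $U_y$. It contains the stabilizer of $x$, it acts on $\Lambda$, and
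\[
g=g'+\dim Kx .
\]

\textbf{Case A.} Here $\dim Z=\dim Z'$, so the general fiber of $Z\to Z'$ is finite. It contains $Kx$, and thus $g=g'$.

\textbf{Case B.} By the translate of (L2), $x'$ is the only point of $C_{m'}$ on $\Lambda$. So $x\in C_{m's}$ and $m=m's$. Also $\dim Kx\le\dim\Lambda=1$.

\textbf{Case C.} Now $\Lambda$ meets $C_{m's}$ in a single point $x''$, and $x''\ne x'$. The curve $\Lambda\setminus\{x'\}$ lies in $Z$, and $C_m$ meets it in a nonempty open set, which is infinite. Hence $m=m'$. The group $K$ preserves both $\Lambda$ and $C_{m's}$, so it fixes $x''$ as well as $x'$. A unipotent automorphism of a projective line with two fixed points is the identity. Thus $Kx=\{x\}$ and $g=g'$.
\end{proof}

\begin{proposition}\label{prop:orbitdim}
Suppose that $U_y$ acts on $\R_{u,w}$, and let $m$ be the $y$-minimal element of $[u,w]$. Then
\[
g(u,w)=\dim(U_y\cap U_m)=\ell(m)-\ell(u)=\ell(y)+\ell(u)-\ell(y^{-1}m).
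\]
\end{proposition}
\begin{proof}
Put $h(u,w)=\ell(y)+\ell(u)-\ell(y^{-1}m)$. We first prove $g(u,w)\le h(u,w)$ by induction on $\ell(w)$. If $w=\id$, both sides are $0$. Otherwise choose a right descent of $w$ and use the notation of Lemma~\ref{lem:step}. In Case A we have $\ell(u)=\ell(u')+1$ and $\ell(y^{-1}m)\le\ell(y^{-1}m')+1$, so $h(u,w)\ge h(u',w')$. In Case B we have $h(u,w)=h(u',w')+1$, and in Case C we have $h(u,w)=h(u',w')$. In every case $g-g'\le h(u,w)-h(u',w')$, which completes the induction.

Now let $k=\dim(U_y\cap U_m)$. By \eqref{eq:fixedorbit}, the orbit $U_y\,mB/B$ has dimension $k$. It lies in $\R_{u,w}$, so $k\le g(u,w)$. It also lies in $X^u\cap X_m=\R_{u,m}$, so $k\le\ell(m)-\ell(u)$. Using \eqref{eq:symdiff}, we obtain
\[
k\le g(u,w)\le h(u,w)=2k-\bigl(\ell(m)-\ell(u)\bigr)\le k .
\]
All three inequalities are therefore equalities, and the proposition follows.
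\end{proof}

\begin{corollary}\label{cor:step}
In Cases A and B of Lemma~\ref{lem:step}, we have $m=m's>m'$. If $us>u$, then Case B occurs if and only if $m'(\alpha)\in\Inv(y)$.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:orbitdim} to both intervals. In Case A, $\ell(m)-\ell(m')=g-g'+1=1$, and so $m=m's>m'$. In Case B, $u=u'$ and
\[
\ell(m)-\ell(m')=\ell(y^{-1}m')-\ell(y^{-1}m)=1.
\]
When $us>u$, Case B is defined by $y^{-1}m'(\alpha)\in\Phi^-$. We have just seen that this forces $m's>m'$, that is, $m'(\alpha)\in\Phi^+$. These two conditions together say that $m'(\alpha)\in\Inv(y)$.
\end{proof}

\subsection{Slices}
The next lemma will be used with $v=m$ for Theorem~\ref{thm:slice}, and with $v=w$ for Theorem~\ref{thm:BP}.

\begin{lemma}\label{lem:slice}
Suppose that $U_y$ acts on $\R_{u,w}$. Let $v\in[u,w]$ be such that $N=U_y\cap U_v$ has dimension $g(u,w)$, and put $\Omega=\R_{u,w}\cap O_v$. Let $A\subseteq\Omega$ be a closed $T$-stable subvariety for which the action map $N\times A\to\Omega$ is an isomorphism. Then $\Omega$ is $B_y$-stable, and $U_yx=Nx$ for every $x\in\Omega$. The map $\Theta\mapsto N\Theta$ is a bijection from the $T$-orbits in $A$ to the $B_y$-orbits in $\Omega$, and it preserves codimensions and inclusions of orbit closures.
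\end{lemma}
\begin{proof}
Let $x\in\Omega$. The group $N$ acts freely on $O_v$, so $\dim Nx=g(u,w)\ge\dim U_yx$. Both orbits lie in the Schubert cell that contains $x$. That cell is affine, so $Nx$ is closed in it. Since $U_yx$ is irreducible and contains $Nx$, the two orbits coincide.

Hence $\Omega$ is stable under $U_y$, and it is clearly stable under $T$. For $x\in A$ we have $B_yx=U_yTx=NTx$. So under the isomorphism $\Omega\cong N\times A$, the $B_y$-orbits are exactly the products $N\times\Theta$ with $\Theta$ a $T$-orbit in $A$. The remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
The open set $\Omega$ contains $mB$, so it is dense in $\R_{u,w}$. The variety $\Sigma$ is closed in $X^m_\circ$, and it is dense and open in $\R_{m,w}$. Since $m\ge u$, we have $\Sigma\subseteq\Omega$. The group $N$ is closed in $U_m$ and preserves both $\R_{u,w}$ and $O_m$. Hence \eqref{eq:chart} restricts to a closed embedding $N\times\Sigma\to\Omega$. By Proposition~\ref{prop:orbitdim},
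\[
\dim(N\times\Sigma)=\bigl(\ell(m)-\ell(u)\bigr)+\bigl(\ell(w)-\ell(m)\bigr)=\dim\Omega .
\]
As $\Omega$ is an irreducible variety, this embedding is an isomorphism. The same proposition gives $\dim N=g(u,w)$. So Lemma~\ref{lem:slice} applies with $v=m$ and $A=\Sigma$, and proves (1) and (2).

By Lemma~\ref{lem:projection}, it suffices to prove (3) for $\R_{u,w}$. Part (2) and Proposition~\ref{prop:AD}(1) give
\[
c_{B_y}(\R_{u,w})=c_T(\Sigma)=c_T(\R_{m,w})=\ell(w)-\ell(m)-\ad(m,w).
\]
By (1), the projection $\Omega\to\Sigma$ induces a $T$-equivariant isomorphism $\mathbb{C}(\R_{m,w})\cong\mathbb{C}(\R_{u,w})^{U_y}$. Thus the weights of $B_y$ in $\mathbb{C}(\R_{u,w})$ are the weights of $T$ in $\mathbb{C}(\R_{m,w})$. By Proposition~\ref{prop:AD}(1), they form a group of rank $\ad(m,w)$.
\end{proof}

\section{The Levi complexity of Schubert and Richardson varieties}\label{sec:levi}

\subsection{Complexity from a reduced word}
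Fix $y\in W$, an element $u\le w$, and a reduced word $w=s_{i_1}\cdots s_{i_\ell}$, where $s_i$ is the reflection in $\alpha_i\in\Delta$. Put $w_{(k)}=s_{i_1}\cdots s_{i_k}$. Set $u_{(\ell)}=u$ and $u_{(k-1)}=\min\{u_{(k)},u_{(k)}s_{i_k}\}$, so that $u_{(k)}\le w_{(k)}$ for all $k$. This is the positive distinguished subexpression for $u$ of \cite{MR04}.

\begin{definition}
Set $m_{(0)}=\id$. For $k=1,\ldots,\ell$ in turn, let $\gamma_k=m_{(k-1)}(\alpha_{i_k})$. If $u_{(k)}\ne u_{(k-1)}$ or $\gamma_k\in\Inv(y)$, say that $k$ is \emph{taken} and set $m_{(k)}=m_{(k-1)}s_{i_k}$. Otherwise say that $k$ is \emph{skipped} and set $m_{(k)}=m_{(k-1)}$. The \emph{skipped roots} are the $\gamma_k$ with $k$ skipped, listed in order and with repetitions.
\end{definition}

For a Levi-Borel subgroup acting on a Schubert variety, the rule is simply that $k$ is taken when $\gamma_k$ is a positive root of $L_I$.

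\begin{proposition}\label{prop:word}
Suppose that $U_y$ acts on $\R_{u,w}$, and let $\beta_1,\ldots,\beta_n$ be the skipped roots. Then $m=m_{(\ell)}$ is the $y$-minimal element of $[u,w]$, and
\[
n=\ell(w)-\ell(m),\qquad \AD(m,w)=\mathrm{span}_{\mathbb{R}}\{\beta_1,\ldots,\beta_n\},\qquad wm^{-1}=s_{\beta_1}\cdots s_{\beta_n}.
\]
Consequently $c_{B_y}(\R_{u,w})$ is the dimension of the space of linear relations among $\beta_1,\ldots,\beta_n$. It is zero if and only if $\ell(w)-\ell(m)=\labs(wm^{-1})$.
\end{proposition}
\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Apply Lemma~\ref{lem:step} with $\alpha=\alpha_{i_\ell}$, so that $u'=u_{(\ell-1)}$ and $w'=w_{(\ell-1)}$. By induction $m'=m_{(\ell-1)}$. By Corollary~\ref{cor:step}, the index $\ell$ is taken in Cases A and B, and skipped in Case C.

If $\ell$ is taken, then $m=m's>m'$. So $\ell(w)-\ell(m)=\ell(w')-\ell(m')$ and $wm^{-1}=w'(m')^{-1}$. Proposition~\ref{prop:AD}(2) gives $\AD(m,w)=\AD(m',w')$.

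If $\ell$ is skipped, then $m=m'$ and $\beta_n=m(\alpha)$. So $\ell(w)-\ell(m)=\ell(w')-\ell(m')+1$ and $wm^{-1}=w'(m')^{-1}s_{\beta_n}$. It remains to see that
\[
\AD(m,w)=\AD(m,w')+\mathbb{R}\beta_n .
\]
If $ms>m$, this is Proposition~\ref{prop:AD}(2). If $ms<m$, that result gives $\AD(m,w)=\AD(ms,w')$. Since $ms\lessdot m\le w'$, we can apply Proposition~\ref{prop:AD}(3) to a saturated chain from $ms$ to $w'$ through $m$, and the claim follows.

The last two assertions follow from Theorem~\ref{thm:slice}(3) and Lemma~\ref{lem:Carter}.
\end{proof}

\subsection{Levi-Borel subgroups}
Here $y=w_0(I)$. Thus $B_y=B_{L_I}$, and $\Inv(y)$ is the set $\Phi_I^+$ of positive roots of $L_I$.

\begin{lemma}\label{lem:levi}
The group $B_{L_I}$ acts on $\R_{u,w}$ if and only if $u\in{}^IW$. In that case the $w_0(I)$-minimal element of $[u,w]$ is the maximum of $[u,w]\cap W_Iu$.
\end{lemma}
\begin{proof}
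If $u\in{}^IW$, then $-w_0(\alpha)$ is a left descent of $w_0u$ for every $\alpha\in I$, where $w_0=w_0(\Delta)$. So $X^u=w_0X_{w_0u}$ is stable under $L_I$, and $X^u\cap X_w$ is stable under $B_{L_I}$. If instead $s_\alpha u<u$ for some $\alpha\in I$, then the closure of $U_\alpha uB/B$ contains $s_\alpha uB\notin X^u$. In this case $U_\alpha$ does not preserve $\R_{u,w}$.

Now let $u\in{}^IW$ and let $m$ be $w_0(I)$-minimal. From $w_0(I)m\le w_0(I)u$ we get ${}^Im\le u$, and from $m\ge u$ we get ${}^Im\ge u$. Hence $m\in W_Iu$. Left multiplication by $w_0(I)$ reverses the Bruhat order on $W_Iu$, so $m\ge v$ for all $v\in[u,w]\cap W_Iu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:spherical}]
The criterion for $B_{L_I}$ to act follows from Lemmas~\ref{lem:projection} and~\ref{lem:levi}. The latter lemma also identifies $m$, so Theorem~\ref{thm:slice}(3) gives the complexity and the rank. If $L_I$ acts, then so does $B_{L_I}$, and $c_{L_I}=c_{B_{L_I}}$ by definition. Since $\Pi^J_{u,w}$ is normal, the corollary follows from Proposition~\ref{prop:word} and Lemma~\ref{lem:projection}.
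\end{proof}

To recover \eqref{eq:GHlevi}, let $u=\id$ and $I\subseteq\mathcal{D}_L(w)$, and concatenate reduced words of $w_0(I)$ and ${}^Iw$. The letters of $w_0(I)$ are taken. Each letter $s_i$ of ${}^Iw$ is skipped and contributes the root $w_0(I)(\alpha_i)$. So there are $\ell({}^Iw)$ skipped roots, and they span a space of dimension $\supp({}^Iw)$.

\begin{proof}[Proof of Theorem~\ref{thm:BP}]
Write $a={}_Iw$ and $d={}^Iw$, and let $m$ be the maximum of $[\id,w]\cap W_I$. Then $a\le m$, and $g(\id,w)=\ell(m)$ by Lemma~\ref{lem:levi} and Proposition~\ref{prop:orbitdim}. We have $\Inv(w)=\Inv(a)\sqcup a\Inv(d)$, and $\Inv(d)$ contains no root of $L_I$. Hence $U_y\cap U_w=U_a$, and $U_w$ is the product of $U_a$ and $aU_da^{-1}$. Put $A=aX_d^\circ$, which is the heart of \cite[Definition 4.1]{GH24}. The action map
\[
U_a\times A\longrightarrow X_w^\circ=X_w\cap O_w
\]
is then an isomorphism. Translation by $a$ matches the $T$-orbits in $X_d^\circ$ with those in $A$. So $\mathfrak{O}$ is identified with the map $\Theta\mapsto B_{L_I}\Theta$ on the $T$-orbits in $A$.

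If $a=m$, then $\dim U_a=g(\id,w)$. Lemma~\ref{lem:slice} with $v=w$ shows that $\mathfrak{O}$ is a codimension preserving bijection.

Conversely, suppose that $\mathfrak{O}$ is injective. The group $V=U_y\cap aUa^{-1}$ has codimension $\ell(a)$ in $U_y$, and it preserves $A$ because $a^{-1}Va\subseteq B$. For $x\in A$, injectivity gives $Vx\subseteq A\cap B_{L_I}x=Tx$. As varieties, $V$ is an affine space and $Tx$ is a torus, so every morphism $V\to Tx$ is constant. Thus $V$ fixes $A$ pointwise. Every $U_y$-orbit in $X_w^\circ$ meets $A$, and therefore has dimension at most $\ell(a)$. Hence $\ell(m)\le\ell(a)$, and $a=m$.
\end{proof}

\subsection{Products of Schubert varieties}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Put $y=vw_0$. Since $v\in W^I$, the stabilizer of the point $vP_I$ in $B$ is $B\cap vBv^{-1}=B_y$. So the $B$-orbits in $BvP_I/P_I\times X^J_w$ correspond to the $B_y$-orbits in $X^J_w$, with the same codimensions. Theorem~\ref{thm:slice}(3) gives
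\[
c_B(X^I_v\times X^J_w)=\ell(w)-\ell(m)-\ad(m,w),
\]
where $m$ is the $y$-minimal element of $[\id,w]$.

We compute $m$ along a reduced word of $w$. Since $u=\id$, only Cases B and C of Lemma~\ref{lem:step} occur. As $y^{-1}=w_0v^{-1}$, the index $k$ is taken exactly when $v^{-1}m_{(k-1)}s_{i_k}>v^{-1}m_{(k-1)}$. Thus $v^{-1}m_{(k)}=(v^{-1}m_{(k-1)})*s_{i_k}$ for all $k$, and so $v^{-1}m=z$. Each taken index raises both $\ell(m_{(k)})$ and $\ell(v^{-1}m_{(k)})$ by one, so $\ell(z)=\ell(v)+\ell(m)$. This proves the formula. The criterion for a dense orbit follows from Proposition~\ref{prop:word}, because $wm^{-1}=wz^{-1}v^{-1}$ is conjugate to $v^{-1}wz^{-1}$.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:Gr}
Let $G=GL_4$, $J=\{\alpha_1,\alpha_3\}$ and $w=s_2s_1s_3s_2$, so that $X^J_w$ is the Grassmannian of planes in $\mathbb{C}^4$. For $I=\{\alpha_1\}$, the group $L_I=GL_2\times GL_1\times GL_1$ acts on $X^J_w$ but not on $X_w$. Only the letter $s_1$ is taken, and the skipped roots are $\alpha_2,\ \alpha_3,\ \alpha_1+\alpha_2$. They are independent, so $X^J_w$ is $L_I$-spherical of rank $3$. The right side of \eqref{eq:GHlevi} equals $1$ here.
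\end{ex}

\begin{ex}
Let $G=Sp_6$, with $\alpha_1=e_1-e_2$, $\alpha_2=e_2-e_3$ and $\alpha_3=2e_3$. For $J=\{\alpha_1,\alpha_2\}$ and $w=s_3s_2s_1s_3s_2s_3$, the variety $X^J_w$ is the Lagrangian Grassmannian. The three maximal proper standard Levi subgroups give the following data.
\[
\begin{array}{c|c|c|c|c}
I & m & \text{skipped roots} & \text{rank} & \text{complexity}\\ \hline
\{\alpha_1,\alpha_2\} & s_2s_1s_2 & 2e_3,\ 2e_2,\ 2e_1 & 3 & 0\\
\{\alpha_2,\alpha_3\} & s_3s_2s_3s_2 & e_1+e_3,\ -2e_3 & 2 & 0\\
\{\alpha_1,\alpha_3\} & s_3s_1 & e_2+e_3,\ -2e_3,\ e_1+e_3,\ -2e_3 & 3 & 1
\end{array}
\]
None of these Levi subgroups acts on $X_w$, since $\mathcal{D}_L(w)=\{\alpha_3\}$.
\end{ex}

An $L_I$-spherical variety has finitely many $B_{L_I}$-orbits \cite{Br86,Vi86}. So when $L_I$ acts, Corollary~\ref{cor:spherical} also decides whether the number of Levi-Borel orbits is finite. When only $B_{L_I}$ acts, one might hope that a dense orbit in every Schubert subvariety implies finiteness. This is false.

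\begin{ex}\label{ex:D4}
Let $G$ have type $D_4$, with central node $\alpha_2$. Take $I=\{\alpha_2\}$ and $w=s_4d$, where $d=s_2s_1s_3s_2$. Every $v\le w$ has a reduced word that is a subword of $s_4s_2s_1s_3s_2$. If that word has no repeated letter, then $T$ already has a dense orbit in $X_v$. Otherwise its skipped roots form a sublist of
\[
\alpha_4,\quad \alpha_1+\alpha_2,\quad \alpha_2+\alpha_3,\quad -\alpha_2,
\]
and so are independent. Thus $B_{L_I}$ has a dense orbit in $X_v$ for every $v\le w$.

On the other hand, $X_d$ lies in $P_{\{\alpha_1,\alpha_2,\alpha_3\}}/B$, on which $U_{\alpha_2+\alpha_4}$ acts trivially. So $U_{\alpha_2}$ acts trivially on the $T$-stable subvariety $s_4X_d\subseteq X_w$. This subvariety has $T$-complexity $\ell(d)-\supp(d)=1$, and hence contains infinitely many $B_{L_I}$-orbits.
\end{ex}

\end{document}
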